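\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\l}{\lambda}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\s}{\sigma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\trho}{\widetilde\rho}
\newcommand{\inner}[2]{\langle#1,#2\rangle}

\begin{document}
\title[Ramanujan's Master theorem without the Weyl average]{Ramanujan's Master theorem on root systems\\ without the Weyl average}
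\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Master theorem of \'Olafsson and Pasquale, the hypergeometric Fourier transform of an alternating Jacobi series is a sum over the Weyl group involving the function that interpolates the coefficients. We prove that this identity holds term by term. The series splits into series of nonsymmetric Jacobi polynomials, and the Opdam--Cherednik transform of each piece recovers the interpolating function itself, on a tube over an alcove. For the original series we determine the optimal domain of convergence, the optimal tube of holomorphic extension and the optimal range of the interpolation formula. The results hold for all root systems and all positive multiplicities, and the coefficients may grow exponentially.
\end{abstract}
\maketitle

\section*{Introduction}

Ramanujan's Master theorem reads off the coefficients of a power series from its Mellin transform. In Hardy's formulation \cite[Ch.~XI]{Hardy}, the function $a$ is holomorphic for $\Re\l>-\delta$, where $0<\delta\le1$, and satisfies $|a(\l)|\le Ce^{-\bP\Re\l+\bA|\Im\l|}$ with $\bA<\pi$ and $\bP\in\R$. Then $f(x)=\sum_k(-1)^ka(k)x^k$ continues analytically along the positive axis, and
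\begin{equation}\label{eq:classical}
\int_0^\infty f(x)x^{-\l-1}\,dx=-\frac{\pi}{\sin\pi\l}\,a(\l),\qquad -\delta<\Re\l<0 .
\end{equation}

Bertram \cite{Bertram} interpreted \eqref{eq:classical} through the duality of compact and noncompact symmetric spaces and proved its analogue in rank one. Symmetric cones were treated in \cite{DGR}. \'Olafsson and Pasquale obtained the theorem for symmetric spaces of any rank \cite{OP1}, and then for root systems with positive multiplicities \cite{OP2}. Later extensions, to line bundles \cite{PR} and to Sturm--Liouville operators \cite{KP}, are in rank one.

In \cite[Theorem 5.1]{OP2} the power series is replaced by the Jacobi series
\begin{equation}\label{eq:symseries}
f=\sum_{\mu\in P^+}(-1)^{|\mu|}d(\mu)\,a(\mu+\rho)\,F_{\mu+\rho},
\end{equation}
where $F_\l$ is the Heckman--Opdam hypergeometric function. The analogue of \eqref{eq:classical} is
\begin{equation}\label{eq:sym}
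\int_\fa f(H)F_{-\l}(H)\,\Delta(H)\,dH=\sum_{w\in W}a(w\l)b(w\l),
\end{equation}
with an explicit trigonometric function $b$. Unlike \eqref{eq:classical}, this formula cannot be solved for $a$ by a division: for the root system $A_1$ it displays only $a(\l)-a(-\l)$. Moreover, it is proved for $\bP>0$. The integral is shown to converge near $i\fa^*$, and the identity is continued from there to a tube on which $|\Re\l_\b|<1/2$.

In this paper we separate the $|W|$ terms of \eqref{eq:sym}. The joint eigenspaces of the Cherednik operators split \eqref{eq:symseries} as $f=\sum_wf_w$, where each $f_w$ is a series of nonsymmetric Jacobi polynomials. With $G_\l$ denoting Opdam's nonsymmetric hypergeometric function, we prove
\begin{equation}\label{eq:main}
\int_\fa f_w(H)\,G_{w\l}(-H)\,\Delta(H)\,dH=a(\l)b(\l).
\end{equation}
The integral converges absolutely whenever $\l$ is in the domain of $a$ and $w\Re\l$ is in an alcove $\cA$. Thus the alcove takes the place of Hardy's strip between two poles of $1/\sin\pi\l$. As in Hardy's theorem, $\bP$ may be any real number.

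Summing over $w$ gives \eqref{eq:sym} as an absolutely convergent integral on a larger tube. For a reduced root system the bound $1/2$ becomes $1$. (For geometric multiplicities, larger tubes of holomorphy appear in \cite[Corollary 4.6]{OP1}.) We also replace the ball of convergence in \cite{OP2} by a polytope, and the unspecified neighborhood of $\fa$ to which $f$ extends by an explicit tube. All three domains for $f$ are optimal, for every positive multiplicity function. The domain of \eqref{eq:main} is optimal for generic multiplicities. The full statements are Theorems \ref{thm:main} and \ref{thm:sharp}.

The residue calculation follows \cite{Hardy,Bertram,OP1,OP2}. The new difficulty is that $f_w$ need not be square integrable, so the Plancherel and Schwartz space theories do not apply. In Section \ref{sec:alcove} we prove that $G_\s(H)\asymp e^{\s(H)-\rho(H^+)}$ for $\s$ in the fundamental alcove, and we deduce an inversion theorem of Mellin type. Sections \ref{sec:Jacobi} and \ref{sec:db} treat the Jacobi polynomials and the functions $d$ and $b$. The two theorems are stated in Section \ref{sec:statement} and proved in Sections \ref{sec:proof} and \ref{sec:sharp}. Section \ref{sec:example} contains an example.

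\section{Notation and preliminaries}

\subsection{Root systems}
We mostly keep the notation of \cite{OP2}. Let $\fa$ be a Euclidean space of dimension $l$, and let $\Sigma$ be a crystallographic, possibly nonreduced, root system spanning $\fa^*$. Its Weyl group is $W$ and its reflections are $r_\a$. We fix a $W$-invariant function $m:\Sigma\to\,]0,\infty[$ and put $m_\a=0$ for $\a\notin\Sigma$. We also fix a positive system $\Sigma^+$ with chamber $\fa^+$. For $H\in\fa$, let $H^+$ be the point of $WH$ in $\overline{\fa^+}$. Set $\l_\a=\inner\l\a/\inner\a\a$, so that $r_\a\l=\l-2\l_\a\a$.

The letter $\b$ always denotes an element of $\Sigma_*^+=\{\b\in\Sigma^+:2\b\notin\Sigma\}$. The simple roots of $\Sigma^+_*$ are $\b_1,\dots,\b_l$. We write $r_j=r_{\b_j}$ and $\l_j=\l_{\b_j}$, and define $\omega_j$ by $\l=\sum_j\l_j\omega_j$. With $\Z^+=\{0,1,2,\dots\}$, let $P=\sum\Z\omega_j$ and $P^+=\sum\Z^+\omega_j$, and put $|\mu|=\sum\mu_j$ for $\mu\in P^+$. Further,
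\[
\rho=\tfrac12\sum_{\a\in\Sigma^+}m_\a\a,\qquad n_\b=\tfrac14m_{\b/2},\qquad \trho_\b=n_\b+\tfrac12m_\b ,
\]
so that $\rho_j=\trho_{\b_j}$. We use two $W$-invariant norms on $\fa$:
\[
\rho^+(H)=\rho(H^+)=\tfrac12\sum_{\a\in\Sigma^+}m_\a|\a(H)|,\qquad
N(H)=\max_{w,j}|\omega_j(wH)|=\max_j\omega_j(H^+).
\]
Since $2\b_j=\omega_j-r_j\omega_j$, we have
\begin{equation}\label{eq:alphaN}
|\a(H)|\le N(H),\qquad \a\in\Sigma .
\end{equation}
The letters $C$ and $M$ denote positive constants that may change from line to line.

\subsection{Alcoves}\label{sub:alcoves}
Let $\kappa_\b=1$ if $n_\b\in\Z$, for instance if $\b/2\notin\Sigma$, and let $\kappa_\b=1/2$ otherwise. Define
\[
\cA_0=\{\s\in\fa^*:0<\s_\a<1\text{ for all }\a\in\Sigma^+\},\qquad
\cA=\{\s\in\fa^*:0<\s_\b<\kappa_\b\text{ for all }\b\}.
\]
Both sets are products over the irreducible components of $\Sigma$. Their factors agree except in the nonreduced components where $n_\b$ takes a positive integer value. We call these components \emph{exceptional}.

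An exceptional component has positive roots $e_i$, $2e_i$, $e_i\pm e_k$ $(i<k)$. Put $\theta=2e_1$, which is dominant, and
\[
\ell(\l)=1-2\l_\theta,\qquad r_0\l=r_\theta\l+\theta=\l+\ell(\l)\theta,\qquad (Sg)(H)=e^{\theta(H)}g(r_\theta H).
\]
In the coordinates $x_i=\s_{2e_i}$, the factor of $\cA$ is given by $x_1>x_2>\dots>0$ and $x_1+x_2<1$, where $x_2=0$ in rank one. The factor of $\cA_0$ is the half where $x_1<1/2$. The reflection $r_0$ replaces $x_1$ by $1-x_1$ and exchanges the two halves.

\subsection{Hypergeometric functions}
For $\xi\in\fa$ the Cherednik operator is
\begin{equation}\label{eq:T}
T_\xi=\partial_\xi+\sum_{\a\in\Sigma^+}\frac{m_\a\a(\xi)}{1-e^{-2\a}}(1-r_\a)-\rho(\xi)
=\partial_\xi+\sum_{\a\in\Sigma^+}\frac{m_\a\a(\xi)}{2\sinh\a}\,(\cosh\a-e^{\a}r_\a).
\end{equation}
By \cite[Theorem 3.15]{Opdam}, for each $\l\in\fa_\C^*$ there is a unique analytic function $G_\l$ on $\fa$ with $G_\l(0)=1$ and $T_\xi G_\l=\l(\xi)G_\l$ for all $\xi$. It is holomorphic in $(\l,H)$ for $H$ in a fixed neighborhood of $\fa$ in $\fa_\C$. By uniqueness, it is a product over the components of $\Sigma$. The function $F_\l(H)=|W|^{-1}\sum_wG_\l(wH)$ is $W$-invariant in $\l$, and $F_\l(-H)=F_{-\l}(H)$.

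Schapira \cite[Section 3]{Schapira} proved that, for $H\in\fa$ and $\s\in\fa^*$,
\begin{gather}
G_\s(H)>0,\qquad |G_\l(H)|\le G_{\Re\l}(H),\label{eq:pos}\\
|F_\l(H)|\le C(1+\|H\|)^Me^{\max_w\Re\l(wH)-\rho^+(H)}.\label{eq:Fbound}
\end{gather}
By \eqref{eq:pos} and the three lines theorem, $G_\s(H)$ is a convex function of $\s$. Hence so is $F_\s(H)$. (A stronger result is proved in \cite{MS}.) Put
\[
q(\l)=\prod_\b\Big(1-\frac{\trho_\b}{\l_\b}\Big).
\]
The formulas in the next lemma come from the intertwiners of the Hecke algebra; see \cite{Opdam,Cherednik,Sahi,Brennecken}. We check them in our normalization.

\begin{Lemma}\label{lem:intertwine}
\textup{(a)} For regular $\l$ we have $|W|F_\l=\sum_wq(w\l)G_{w\l}$.

\textup{(b)} For each exceptional component, $(\ell(\l)+2n_\theta)\,G_{r_0\l}=\ell(\l)\,SG_\l+2n_\theta\,G_\l$.
\end{Lemma}
\begin{proof}
Conjugate the last expression in \eqref{eq:T}, taken at $r_j\xi$, by $r_j$. This permutes the terms of the sum, except those with $\a$ proportional to $\b_j$. Likewise, conjugating $T_{r_\theta\xi}$ by $S$ replaces the term of $\a$ by
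\[
\frac{m_\gamma\gamma(\xi)}{2\sinh\gamma}\big(\cosh\gamma-e^{(1+2\theta_\gamma)\gamma}r_\gamma\big),\qquad\gamma=r_\theta\a .
\]
This is the term of the positive root $\pm\gamma$ in $T_\xi$, unless $\a=\theta/2$. Computing the remaining terms, we find
\[
T_\xi r_j=r_jT_{r_j\xi}-2\rho_j\b_j(\xi),\qquad T_\xi S=ST_{r_\theta\xi}+\theta(\xi)S+2n_\theta\theta(\xi).
\]
So the right-hand side of (b) is a joint eigenfunction with eigenvalue $r_0\l$, and evaluation at $0$ gives (b).

In the same way $(\l_j+\rho_j)G_{r_j\l}=\l_jr_jG_\l+\rho_jG_\l$. Hence $q(\l)G_\l+q(r_j\l)G_{r_j\l}$ is a multiple of $G_\l+r_jG_\l$, and the sum in (a) is a $W$-invariant function on $\fa$. It therefore equals its average $\sum_wq(w\l)F_\l$. Finally $\sum_wq(w\l)=|W|$, because the antisymmetrization of the polynomial $\prod_\b(\l_\b-\trho_\b)$ is $|W|\prod_\b\l_\b$.
\end{proof}

The next lemma is also essentially known; see \cite[Proposition 6.1]{Opdam} and \cite{KO,HO}.

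\begin{Lemma}\label{lem:complex}
The function $G_\l(H)$ is holomorphic for $\l\in\fa_\C^*$ and $N(\Im H)<\pi$. For $H=X+iY$ in a compact subset of this tube, all $\l$ and all $w\in W$,
\[
|G_{w\l}(H)|\le C\exp\Big(N(X)\sum_j|\Re\l_j|+N(Y)\sum_j|\Im\l_j|\Big).
\]
\end{Lemma}
\begin{proof}
For small $t>0$ the functions $u_v(t)=G_\l(tvH)$, $v\in W$, satisfy
\[
u_v'=(\l+\rho)(vH)\,u_v-\sum_{\a\in\Sigma^+}m_\a\frac{\a(vH)}{1-e^{-2t\a(vH)}}\,(u_v-u_{r_\a v}).
\]
By \eqref{eq:alphaN}, the fraction equals $1/(2t)$ plus a function that is holomorphic in $H$ on the tube and bounded for $0<t\le1$, locally uniformly in $H$. Solving this linear system up to $t=1$ gives the holomorphic extension.

At an index $v$ where $|u_v|$ is maximal, the terms with $1/(2t)$ make a nonpositive contribution to $(|u_v|^2)'$. Gronwall's inequality then gives $|G_\l(H)|\le C\exp(\max_v\Re\l(vH))$. This bound is $W$-invariant in $\l$ and implies the stated one.
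\end{proof}

\subsection{The Opdam--Cherednik transform}
The $c$-function, normalized by $c(\rho)=1$, is
\[
c(\l)=C\prod_\b\frac{\Gamma(\l_\b)\Gamma(\l_\b+\frac12)}{\Gamma(\l_\b+\trho_\b)\Gamma(\l_\b+n_\b+\frac12)} .
\]
Put $\Delta=\prod_{\a\in\Sigma^+}|2\sinh\a|^{m_\a}$, so that $\Delta\le e^{2\rho^+}$. Put also
\begin{equation}\label{eq:nu}
\nu(\l)=\frac{q(\l)}{|W|c(\l)c(-\l)}
=C\prod_\b\frac{\Gamma(\l_\b+\trho_\b)\Gamma(1-\l_\b+\trho_\b)}{\Gamma(\l_\b)\Gamma(1-\l_\b)}\,
\frac{\Gamma(\frac12+\l_\b+n_\b)\Gamma(\frac12-\l_\b+n_\b)}{\Gamma(\frac12+\l_\b)\Gamma(\frac12-\l_\b)} .
\end{equation}
The last fraction is a polynomial if $n_\b\in\Z$. Hence $\nu$ is holomorphic near, and polynomially bounded on, the tube over any compact subset of $\cA\cup\{0\}$. For an exceptional component the same is true of $\nu/\ell$, since $n_\theta\ge1$.

On each set $\s+i\fa^*$ we use the $W$-invariant measure $d\l=\prod_jd\Im\l_j$. Define
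\[
\cF g(\l)=\int_\fa g(H)G_\l(-H)\Delta(H)\,dH,\qquad
\cJ_\s\phi(H)=\int_{\s+i\fa^*}\phi(\l)G_\l(H)\nu(\l)\,d\l .
\]
We use the Paley--Wiener and inversion theorem of Opdam and Cherednik \cite{Opdam,Cherednik}; see \cite[Theorem 4.10]{Anker}. It states that, for a suitable normalization of $dH$, \emph{the map $\cF$ is a bijection of $C_c^\infty(\fa)$ onto the Euclidean Paley--Wiener space $PW(\fa_\C^*)$, with inverse $\cJ_0$}. We fix this normalization. For $W$-invariant $g$ we have $\cF g(\l)=\int gF_{-\l}\Delta\,dH$.

\section{Inversion on the alcove}\label{sec:alcove}

The general bounds for $G_\s(H)$ involve $\max_w\s(wH)$. On the alcove the maximum can be dropped. The proof uses a maximum principle along rays, as in \cite{Schapira}.

\begin{Prop}\label{prop:alcove}
For each $\s\in\cA_0$ there is a constant $C$ such that
\[
C^{-1}e^{\s(H)-\rho^+(H)}\le G_\s(H)\le Ce^{\s(H)-\rho^+(H)},\qquad H\in\fa .
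\]
\end{Prop}
\begin{proof}
By continuity we may assume that $H$ is regular. The functions $v_w(t)=e^{-t\s(wH)}G_\s(twH)$ are positive and equal $1$ at $t=0$. Writing $y_\a=\a(wH)$, we get from \eqref{eq:T}
\[
v_w'=-\sum_{\a\in\Sigma^+}\frac{m_\a y_\a}{2\sinh ty_\a}\Big(\cosh(ty_\a)\,v_w-e^{(1-2\s_\a)ty_\a}\,v_{r_\a w}\Big).
\]
Since $\s\in\cA_0$, the number $\vartheta=\max_{\a\in\Sigma^+}|1-2\s_\a|$ is less than $1$. Put
\[
\psi_\pm(s)=\frac{\cosh s-e^{\pm\vartheta s}}{\sinh s},\qquad s>0 .
\]
At an index $w$ where $v_w(t)$ is maximal,
\[
\frac{v_w'}{v_w}\le-\frac12\sum_{\a\in\Sigma^+}m_\a|y_\a|\,\psi_+(t|y_\a|).
\]
The right-hand side does not depend on $w$. At a minimizing index the opposite inequality holds with $\psi_-$. Integrating over $0\le t\le1$, we obtain
\[
-\sum_{\a\in\Sigma^+}\frac{m_\a}2\int_0^{|\a(H)|}\psi_-\;\le\;\log v_1(1)\;\le\;-\sum_{\a\in\Sigma^+}\frac{m_\a}2\int_0^{|\a(H)|}\psi_+ .
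\]
The functions $\psi_\pm-1=(e^{-s}-e^{\pm\vartheta s})/\sinh s$ are integrable on $]0,\infty[$. So both bounds equal $-\rho^+(H)+O(1)$.
\end{proof}

For an open convex set $U\subset\cA$, let $\cO(U)$ be the space of holomorphic functions $\phi$ on $U+i\fa^*$ for which all the seminorms $\sup_{\Re\l\in K}(1+\|\l\|)^k|\phi(\l)|$, with $K\subset U$ compact and $k\in\Z^+$, are finite. By Cauchy's theorem, $\cJ\phi=\cJ_\s\phi$ does not depend on $\s\in U$. We call $U$ \emph{admissible} if, for each exceptional component, $\s\in U$ and $\s_\theta>1/2$ imply $r_0\s\in U$.

The condition is void when there is no exceptional component, and then the second paragraph of the next proof is not needed. Affine intertwiners and contour shifts occur together in Cherednik's proof of the inversion formula \cite{Cherednik}.

\begin{Prop}\label{prop:Mellin}
Let $U$ be admissible, $\phi\in\cO(U)$ and $g=\cJ\phi$. For every $\s\in U$ we have $|g|\le Ce^{\s-\rho^+}$ on $\fa$. For $\Re\l\in U$ the integral $\cF g(\l)$ converges absolutely and equals $\phi(\l)$.
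\end{Prop}
\begin{proof}
Call $\s\in U$ generic if $\s_\theta\ne1/2$ for all exceptional components. We claim that for such $\s$ there are a finite set $K\subset U$ and a continuous seminorm $p$ on $\cO(U)$ with
\begin{equation}\label{eq:two}
G_\s\le Ce^{-\rho^+}\sum_{\tau\in K}e^{\tau},\qquad |g|\le p(\phi)\,e^{\s-\rho^+}.
\end{equation}
If $\s\in\cA_0$, this follows from Proposition \ref{prop:alcove} and \eqref{eq:pos}.

Suppose next that $\s_\theta>1/2$ for exactly one exceptional component. Then $\s'=r_0\s\in U\cap\cA_0$, and
\begin{equation}\label{eq:SG}
|SG_\l|\le SG_{\s'}\le Ce^{\s-\rho^+}\qquad\text{if }\Re\l=\s'.
\end{equation}
Lemma \ref{lem:intertwine}(b) at $\l=\s'$ gives the first inequality in \eqref{eq:two}, with $K=\{\s,\s'\}$. Now apply the involution $S$ to that lemma. We get $\ell G_\l=(\ell+2n_\theta)SG_{r_0\l}-2n_\theta SG_\l$. Insert this in $\cJ_\s\phi$ and, using that $\nu/\ell$ is holomorphic, move the contour of the second term:
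\[
g=\int_{\s+i\fa^*}\frac{\phi\nu}{\ell}\,(\ell+2n_\theta)\,SG_{r_0\l}\,d\l
-2n_\theta\int_{\s'+i\fa^*}\frac{\phi\nu}{\ell}\,SG_\l\,d\l .
\]
The bound \eqref{eq:SG} applies to both integrals, which gives the second inequality. If several components have $\s_\theta>1/2$, we make this splitting in each of them, since $G_\l$ and $\nu$ are products. All contours stay in $U$ by admissibility and convexity. This proves the claim.

Every $\s\in U$ lies in the interior of the convex hull of finitely many generic points of $U$. So the first inequality in \eqref{eq:two} holds for all $\s\in U$, by the convexity of $\s\mapsto G_\s(H)$. Taking the minimum of the second inequality over those points, we get $|g(H)|\le p(\phi)e^{\s(H)-\rho^+(H)-\varepsilon\|H\|}$ for some $\varepsilon>0$ and a new seminorm $p$.

Fix $\l$ with $\Re\l\in U$. Let $K$ be the set belonging to $\Re\l$, and use the last bound at each $\tau\in K$. Since $\Delta\le e^{2\rho^+}$, we obtain
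\[
|g(H)G_\l(-H)|\,\Delta(H)\le p(\phi)\,e^{-\varepsilon\|H\|}
\]
with new $p$ and $\varepsilon$. Hence $\cF g(\l)$ converges absolutely, and $\phi\mapsto\cF\cJ\phi(\l)$ is continuous on $\cO(U)$.

If $\phi\in PW(\fa_\C^*)$, then $\cJ\phi=\cJ_0\phi$ by Cauchy's theorem, so $\cF\cJ\phi(\l)=\phi(\l)$. It remains to see that $PW(\fa_\C^*)$ is dense in $\cO(U)$. By Euclidean Fourier inversion, any $\phi\in\cO(U)$ has the form $\int h(H)e^{-\l(H)}dH$, where $e^{-\s}h$ is a Schwartz function for all $\s\in U$. Let $\chi\in C_c^\infty(\fa)$ equal $1$ near $0$. The Laplace transforms of $\chi(H/k)h(H)$ lie in $PW(\fa_\C^*)$ and tend to $\phi$ in $\cO(U)$ as $k\to\infty$.
\end{proof}

\section{Jacobi polynomials}\label{sec:Jacobi}

Let $Q^+=\sum_{\a\in\Sigma^+}\Z^+\,2\a$. We recall the following from \cite{HS,Macdonald}; see also \cite[Section 2.1]{OP2}. For $\mu\in P^+$ we have $F_{\mu+\rho}=c(\mu+\rho)P_\mu$, where $P_\mu=\sum_{\eta\in P}c_\eta e^\eta$ is $W$-invariant, $c_\mu=1$ and $c_\eta\ge0$. If $c_\eta\neq0$, then $\mu-W\eta\subset Q^+$, so $\eta$ lies in the convex hull of $W\mu$. Moreover, $P_\mu$ is an eigenfunction of $L_\fa+\sum_{\a\in\Sigma^+}m_\a\coth\a\;\partial_\a$ with eigenvalue $\inner\mu{\mu+2\rho}$. Here $L_\fa$ is the Laplacian and $\partial_\a e^\eta=\inner\eta\a e^\eta$.

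For $w\in W$ and $\mu\in P^+$ define
\[
E_{w,\mu}=|W|^{-1}\,q\big(w(\mu+\rho)\big)\,G_{w(\mu+\rho)} .
\]
By Lemma \ref{lem:intertwine}(a),
\begin{equation}\label{eq:split}
F_{\mu+\rho}=\sum_{w\in W}E_{w,\mu}.
\end{equation}

\begin{Lemma}\label{lem:E}
Each $E_{w,\mu}$ is a linear combination of the $e^\eta$, $\eta\in P$. For all $X,Y\in\fa$,
\[
|E_{w,\mu}(X+iY)|\le C(1+|\mu|)^{|W|}e^{\mu(X^+)}\le C(1+|\mu|)^{|W|}e^{|\mu|N(X)} .
\]
\end{Lemma}
\begin{proof}
Let $\l=\mu+\rho$. Fix $\xi_0\in\fa^+$ and put $\xi=w\xi_0$. For $v\ne w$ we have $(w\l-v\l)(\xi)\ge(\rho-w^{-1}v\rho)(\xi_0)>0$. By \eqref{eq:split},
\[
E_{w,\mu}=\prod_{v\ne w}\frac{T_\xi-(v\l)(\xi)}{(w\l-v\l)(\xi)}\;F_\l .
\]
Consider the span of the $e^\eta$ with $\eta\in P$ in the convex hull of $W\mu$, normed by the sum of the absolute values of the coefficients. In it, $F_\l$ has norm $F_\l(0)=1$. Up to sign, $(e^\eta-e^{r_\a\eta})/(1-e^{-2\a})$ is a sum of $|\eta_\a|$ exponentials with exponents on the segment $[\eta,r_\a\eta]$. So $T_\xi$ preserves the space and has norm at most $C(1+|\mu|)$. Finally, $\eta(X)\le\mu(X^+)$ for all these $\eta$.
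\end{proof}

\begin{Rem}
The function $E_{w,\mu}$ vanishes exactly when $\mu_j=0$ and $w\b_j\in\Sigma^+$ for some $j$. Otherwise it is a multiple of Opdam's nonsymmetric Jacobi polynomial of index $w\mu$ \cite[Section 2]{Opdam}. Each of these polynomials thus occurs once. We shall not need this description.
\end{Rem}

For the optimality statements we need an asymptotic formula that is uniform in $\mu$. Its proof adapts Gangolli's estimate of the Harish-Chandra series \cite{Gangolli}.

\begin{Lemma}\label{lem:deep}
There is $X_0\in\fa^+$ such that $|e^{-\mu(H)}P_\mu(H)-1|\le1/2$ for all $\mu\in P^+$ and all $H\in\fa_\C$ with $\Re H\in X_0+\fa^+$.
\end{Lemma}
\begin{proof}
Put $\gamma=\mu-\eta$. Expanding $\coth\a$ in the differential equation gives
\[
\inner\gamma{\mu+\eta+2\rho}\,c_\eta=2\sum_{\a\in\Sigma^+}m_\a\sum_{k\ge1}\inner{\eta+2k\a}\a\,c_{\eta+2k\a}.
\]
Let $\eta\ne\mu$ be dominant. A nonzero term on the right has $\gamma-2k\a\in Q^+$. For such a term $0\le\inner\eta\a\le\inner\eta\gamma$ and $2k\inner\a\a\le C\inner\gamma\rho$. Hence $c_\eta\le C_1\sum_{\a,k}c_{\eta+2k\a}$, with $C_1$ independent of $\mu$ and $\eta$.

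Choose $X_1\in\fa^+$ with $C_1\sum_{\a,k}e^{-2k\a(X_1)}\le1$. Then $c_\eta\le e^{\gamma(X_1)}$ by induction on $\gamma(X_1)$. Indeed, for dominant $\eta$ we use the last inequality, and otherwise we replace $\eta$ by its dominant conjugate. Therefore
\[
|e^{-\mu(H)}P_\mu(H)-1|\le\sum_{\gamma\in Q^+\setminus\{0\}}e^{-\gamma(\Re H-X_1)},
\]
which is at most $1/2$ when $\Re H$ is deep enough in the chamber.
\end{proof}

\section{The functions $d$ and $b$}\label{sec:db}

The dimension function of \cite[Section 3]{OP2}, normalized by $d(0)=1$, is given by
\begin{equation}\label{eq:d}
d(\l-\rho)=C\prod_\b\l_\b\,\frac{\Gamma(\l_\b+\trho_\b)\,\Gamma(\l_\b+n_\b+\frac12)}{\Gamma(\l_\b-\trho_\b+1)\,\Gamma(\l_\b-n_\b+\frac12)} .
\end{equation}
By Stirling's formula, $d$ has polynomial growth on $P^+$, and
\begin{equation}\label{eq:h}
h(\mu):=d(\mu)c(\mu+\rho)\asymp\prod_\b(1+\mu_\b)^{n_\b+\trho_\b},\qquad\mu\in P^+ .
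\end{equation}
Define
\begin{equation}\label{eq:bdef}
b(\l)=c(\l)c(-\l)\,d(\l-\rho)\prod_{j=1}^l\frac1{2\sin\pi(\rho_j-\l_j)} .
\end{equation}
This is the function of \cite{OP2} multiplied by $(-1)^l$, the sign required by the residue theorem when $d\l$ is a positive measure. The reflection formula gives, with a constant $C_b\ne0$,
\begin{equation}\label{eq:b}
b(\l)=C_b\prod_\b\frac{\cos\pi(\l_\b-n_\b)}{\sin\pi\l_\b\,\cos\pi\l_\b}\;\prod_{\b\ne\b_1,\dots,\b_l}\sin\pi(\l_\b-\trho_\b).
\end{equation}

\begin{Lemma}\label{lem:b}
Let $w\in W$.

\textup{(a)} The function $b$ is holomorphic on $w^{-1}\cA+i\fa^*$. It is $O(e^{-\pi\sum|\Im\l_j|})$ when $\Re\l$ stays in a compact subset of $w^{-1}\cA$.

\textup{(b)} Let $D_w(\l)=|W|^{-1}q(w\l)\,d(\l-\rho)$. Then
\[
b(\l)\nu(w\l)=D_w(\l)\prod_j\frac1{2\sin\pi(\rho_j-\l_j)} .
\]
For small $\varepsilon>0$, on the set where all $\Re\l_\b\ge-\varepsilon$, the function $D_w$ is holomorphic and polynomially bounded. On this set the only singularities of $b(\l)\nu(w\l)$ lie on the hyperplanes $\l_j\in\rho_j+\Z^+$. At any fixed distance from them,
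\[
|b(\l)\nu(w\l)|\le C\prod_j(1+|\l_j|)^Me^{-\pi|\Im\l_j|}.
\]
\end{Lemma}
\begin{proof}
On $w^{-1}\cA$ we have $0<|\s_\b|<\kappa_\b$ for all $\b$. So (a) follows from \eqref{eq:b}, because the cosines cancel when $n_\b\in\Z$.

The formula in (b) follows from \eqref{eq:nu} and \eqref{eq:bdef}. We have $q(w\l)=\prod_\b(\l_\b\mp\trho_\b)/\l_\b$, with signs depending on $w$ and $\b$. The denominators cancel against the factors $\l_\b$ in \eqref{eq:d}, and Stirling's formula gives the assertion about $D_w$. The remaining assertions follow from the identity $\Gamma(\l_j-\rho_j+1)\sin\pi(\rho_j-\l_j)=\pi/\Gamma(\rho_j-\l_j)$.
\end{proof}

\section{Statement of the Master theorem}\label{sec:statement}

Fix $0\le\bA<\pi$, $\bP\in\R$ and $\delta>0$. Let $\cH(\delta)=\{\l\in\fa_\C^*:\Re\l_\b>-\delta\trho_\b\text{ for all }\b\}$. The Hardy class $\cH(\bA,\bP,\delta)$ is the space of holomorphic functions $a$ on $\cH(\delta)$ with
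\[
|a(\l)|\le C\prod_je^{-\bP\Re\l_j+\bA|\Im\l_j|}.
\]
This is the class of \cite{OP2}, without the restrictions $\bP>0$ and $\delta\le1$. Put
\[
B_w=\cH(\delta)\cap w^{-1}\cA,\qquad
\Lambda=\{\s\in\fa^*:|\s_\b|<\min(\kappa_\b,\delta\trho_\b)\text{ for all }\b\}.
\]
The sets $B_w$ are open and convex in $\fa^*$ and contain $0$ in their closure. Note that $B_1=\cA$.

\begin{Thm}[Master theorem]\label{thm:main}
Let $a\in\cH(\bA,\bP,\delta)$ and $w\in W$.
\begin{enumerate}
\item The series
\begin{equation}\label{eq:series}
\sum_{\mu\in P^+}(-1)^{|\mu|}d(\mu)\,a(\mu+\rho)\,E_{w,\mu}(H)
\end{equation}
converges normally on compact subsets of $\{H\in\fa_\C:N(\Re H)<\bP\}$.

\item The integral
\begin{equation}\label{eq:fw}
f_w(H)=\int_{\s+i\fa^*}a(\l)b(\l)\,G_{w\l}(H)\,\nu(w\l)\,d\l
\end{equation}
does not depend on $\s\in B_w$ and is holomorphic on the tube $N(\Im H)<\pi-\bA$. It equals \eqref{eq:series} on the intersection of the two domains.

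For every $\bP$ and every $H\in\fa$, the series determines $f_w(H)$ as follows. Multiply the term of index $\mu$ by $z^{|\mu|}$. The resulting power series converges near $z=0$ and continues analytically along $]0,\infty[$, and its value at $z=1$ is $f_w(H)$.

\item For $\Re\l\in B_w$,
\[
\int_\fa f_w(H)\,G_{w\l}(-H)\,\Delta(H)\,dH=a(\l)b(\l),
\]
and the integral converges absolutely.

\item The function $f=\sum_wf_w$ is $W$-invariant. It is the sum of the series \eqref{eq:symseries} in the sense of \textup{(1)} and \textup{(2)}. For $\Re\l\in\Lambda$ the integral in \eqref{eq:sym} converges absolutely and \eqref{eq:sym} holds, the singularities of its right-hand side being removable.
\end{enumerate}
\end{Thm}

\begin{Thm}[Optimality]\label{thm:sharp}
Fix $\bA$, $\bP$ and $\delta$ as above. In each of the following statements, $a$ belongs to $\cH(\bA,\bP,\delta)$.
\begin{enumerate}
\item There is an $a$ for which \eqref{eq:symseries} diverges at every $X\in\fa$ with $N(X)\ge\bP$.
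\item For every $Y\in\fa$ with $N(Y)=\pi-\bA$ there are $a$ and $X\in\fa$ such that $f$ has no holomorphic extension to a neighborhood of $X+iY$.
\item For every $\s\in\fa^*\setminus\Lambda$ there is an $a$ with $\int_\fa|f|F_{-\s}\,\Delta\,dH=\infty$.
\item Suppose that $2\trho_\b\notin\Z$ and $n_\b\notin\frac12+\Z$ for all $\b$. For every $w\in W$ and every $\s\in\fa^*\setminus B_w$ there is an $a$ with $\int_\fa|f_w(H)|G_{w\s}(-H)\Delta(H)\,dH=\infty$.
\end{enumerate}
\end{Thm}

\begin{Rem}
The ball of convergence $\|\Re H\|<\bP/\max_j\|\omega_j\|$ of \cite{OP2} is inscribed in the polytope $N(\Re H)<\bP$, and it is strictly smaller when $l\ge2$ and $\bP>0$. By Theorem \ref{thm:sharp}(3), the bound $\kappa_\b$ cannot be removed. So when $\delta\trho_\b>\kappa_\b$ for some $\b$, the integral in \eqref{eq:sym} need not converge on the whole set where its right-hand side makes sense.

We do not determine the exact range of \eqref{eq:main} for the multiplicities excluded in Theorem \ref{thm:sharp}(4). Nor do we prove a converse characterizing the functions $f_w$ by their analytic continuation.
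\end{Rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Part (1) follows from Lemma \ref{lem:E}, the polynomial growth of $d$ and the bound $|a(\mu+\rho)|\le Ce^{-\bP|\mu|}$.

\subsection*{Part (3)}
The set $U=wB_w$ consists of the $\s\in\cA$ such that $\s_\b<\delta\trho_\b$ whenever $w^{-1}\b$ is negative. It is admissible: if $\s_\theta>1/2$, then $r_0$ subtracts from $\s$ a positive multiple of the dominant root $\theta$, which increases no $\s_\b$.

Put $\phi(\l)=(ab)(w^{-1}\l)$. Since $\bA<\pi$, Lemma \ref{lem:b}(a) shows that $\phi\in\cO(U)$. On $\fa$ we have $f_w=\cJ\phi$, independently of $\s$. Proposition \ref{prop:Mellin} now gives (3), together with
\begin{equation}\label{eq:decay}
|f_w|\le C_\s e^{\s-\rho^+}\quad\text{on }\fa,\qquad\s\in wB_w .
\end{equation}

\subsection*{Part (2)}
By Lemmas \ref{lem:complex} and \ref{lem:b}(a), the integrand in \eqref{eq:fw} is
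\[
O\big((1+\|\l\|)^Me^{-(\pi-\bA-N(\Im H))\sum|\Im\l_j|}\big),
\]
locally uniformly in $H$. So $f_w$ is holomorphic on the stated tube.

Let $H\in\fa$ with $N(H)<\bP$. Choose $\s\in B_w$ close to $0$. By Lemma \ref{lem:b}(b) we may move the contour to $i\fa^*$. When all $\Re\l_j\ge0$, and at a fixed distance from the hyperplanes $\l_j\in\rho_j+\Z^+$, the integrand is bounded by
\[
C\prod_j(1+|\l_j|)^Me^{-(\bP-N(H))\Re\l_j-(\pi-\bA)|\Im\l_j|}.
\]
We can therefore shift the line of integration in $\l_1$ to $\Re\l_1=\rho_1+k+\frac12$ and let $k\to\infty$. The residues obey the same kind of bound, so we can repeat this in $\l_2,\dots,\l_l$. In each variable the residue theorem takes the form
\[
\int_{i\R}\frac{\varphi(z)}{2\sin\pi(\rho_j-z)}\,d\Im z=\sum_{k\ge0}(-1)^k\varphi(\rho_j+k).
\]
Thus
\[
f_w(H)=\sum_{\mu\in P^+}(-1)^{|\mu|}a(\mu+\rho)D_w(\mu+\rho)G_{w(\mu+\rho)}(H),
\]
which is \eqref{eq:series}. The identity theorem extends this equality to the intersection of the two domains, which is convex.

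For $z>0$ the function $a_z(\l)=z^{\sum(\l_j-\rho_j)}a(\l)$ lies in $\cH(\bA,\bP-\log z,\delta)$. For $H\in\fa$, the integral \eqref{eq:fw} formed with $a_z$ is holomorphic in $z$ on the sector $|\arg z|<\pi-\bA$. By what we have just proved, it equals the power series for $0<z<e^{\bP-N(H)}$. This proves the last assertion of (2).

\subsection*{Part (4)}
By \eqref{eq:split}, the series \eqref{eq:series} add up to \eqref{eq:symseries}, whose terms are $W$-invariant. By (2), $f$ is the sum of \eqref{eq:symseries} and is $W$-invariant.

Let $\Lambda_+=\Lambda\cap\cA=\bigcap_wwB_w$. For $\s\in\Lambda_+$, the invariance of $f$ and \eqref{eq:decay} give
\[
|f(H)|\le Ce^{\min_w\s(wH)-\rho^+(H)} .
\]
Let $\Re\l\in\Lambda$, and let $\tau$ be its dominant conjugate. For small $\varepsilon>0$ we may take $\s=\tau+\varepsilon\rho$, and then $\min_w\s(wH)=\min_w\tau(wH)-\varepsilon\rho^+(H)$. With \eqref{eq:Fbound} this yields
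\[
|f(H)F_{-\l}(H)|\,\Delta(H)\le C(1+\|H\|)^Me^{-\varepsilon\rho^+(H)} .
\]
The same bound with $\varepsilon/2$ holds in a neighborhood of $\l$. So the integral in \eqref{eq:sym} converges absolutely and is holomorphic on $\Lambda+i\fa^*$.

For $\Re\l\in\Lambda_+$ this integral equals $\sum_w\cF f_w(\l)$, which is $\sum_w(ab)(w^{-1}\l)$ by (3). The latter sum is meromorphic on $\Lambda+i\fa^*$, so the identity holds there. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection*{Part (1)}
Take $a(\l)=e^{-\bP\sum\l_j}$, and choose $j$ with $\omega_j(X^+)=N(X)$. Since $P_\mu(X)\ge e^{\mu(X^+)}$, the term of \eqref{eq:symseries} with $\mu=k\omega_j$ has modulus at least $C^{-1}h(k\omega_j)$. By \eqref{eq:h} this tends to infinity with $k$.

\subsection*{Part (2)}
By $W$-invariance we may assume that $\omega_j(Y)=\pi-\bA$ for some $j$. With $X_0$ as in Lemma \ref{lem:deep}, choose $X\in X_0+\fa^+$ such that $\omega_j(X)>\max(\bP,0)$. For a number $R>N(X)$, to be fixed below, put
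\[
a(\l)=\exp\Big(-(\l_j-\rho_j)\big(\omega_j(X)-i\bA\big)-R\sum_{s\ne j}(\l_s-\rho_s)\Big).
\]
Then $a\in\cH(\bA,\omega_j(X),\delta)\subset\cH(\bA,\bP,\delta)$. By Lemma \ref{lem:E}, the series \eqref{eq:symseries} converges normally on compact subsets of the convex open set
\[
D=\big\{H:\ \omega_j((\Re H)^+)<\omega_j(X),\quad\omega_s((\Re H)^+)<R\text{ for }s\ne j\big\}.
\]
Its sum $\Phi$ equals $f$ near $0$, and hence on the part of $D$ that lies in the tube of Theorem \ref{thm:main}(2).

Suppose that $f$ extends to a ball centered at $X+iY$. The intersection of this ball with $D$ is convex and contains the points $t(X+iY)$ of the tube for $t<1$ near $1$. So the extension equals $\Phi$ on that intersection. In particular, $\Phi(tX+iY)$ stays bounded as $t\uparrow1$.

We show that this fails for large $R$. Let $t<1$ be near $1$, and put $z=e^{-(1-t)\omega_j(X)}$. Write $\mu=k\omega_j+\mu'$ with $\mu'_j=0$. The term of index $\mu$ at $H=tX+iY$ is $(-1)^{|\mu|}h(\mu)a(\mu+\rho)P_\mu(H)$, and
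\[
(-1)^ka(k\omega_j+\rho)\,e^{k\omega_j(H)}=z^k .
\]
By Lemma \ref{lem:deep}, the term with $\mu'=0$ has real part at least $\frac12h(k\omega_j)z^k$. By the same lemma and \eqref{eq:h}, a term with $\mu'\neq0$ has modulus at most
\[
Ch(k\omega_j)\,z^k(1+|\mu'|)^Me^{-(R-N(X))|\mu'|}.
\]
For $R$ large, independently of $k$ and $t$, these bounds add up over $\mu'\ne0$ to at most $\frac14h(k\omega_j)z^k$. Hence $\Re\Phi(tX+iY)\ge\frac14\sum_kh(k\omega_j)z^k$, which tends to infinity as $t\uparrow1$.

\subsection*{Part (3)}
Let $\s^0=t_0\s$, with $0<t_0\le1$, be the point where the segment $[0,\s]$ leaves $\Lambda$. Replacing $\s$ by a conjugate, we may assume that $\s^0_j=-\min(\kappa_{\b_j},\delta\rho_j)$ for some $j$. For $\tau\in\fa^*$ put $\l^t=t\s+i\tau$ and $\l^*=\s^0+i\tau$.

By \eqref{eq:pos} and convexity, $|F_{-\l^t}|\le F_0+F_{-\s}$ for $0\le t\le1$. Suppose that the integral in (3) is finite. Then Theorem \ref{thm:main}(4) and dominated convergence show that
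\begin{equation}\label{eq:limit}
\sum_wa(w\l^t)b(w\l^t)\quad\text{has a finite limit as }t\uparrow t_0 .
\end{equation}
We construct $a$ and $\tau$ for which \eqref{eq:limit} is false.

In both cases below, the orbit $W\l^*$ has $|W|$ points. Let $p$ be a polynomial with $p(\l^*)=1$ that vanishes to second order at the other points of the orbit. Put
\[
a_0(\l)=p(\l)\prod_{s=1}^le^{-\bP\l_s}(\l_s+\delta\rho_s+1)^{-\deg p}.
\]
This function lies in $\cH(\bA,\bP,\delta)$ and is holomorphic near the closure of $\cH(\delta)$. By \eqref{eq:b}, the factor of $b$ attached to $\b$ is holomorphic and nonzero wherever $\l_\b$ is not real.

Suppose first that $\delta\rho_j\le\kappa_{\b_j}$. Take $\tau$ regular and $a(\l)=a_0(\l)(\l_j-\l_j^*)^i$. The last factor is bounded and holomorphic on $\cH(\delta)$, because $\Re\l^*_j=-\delta\rho_j$. In \eqref{eq:limit} the terms with $w\ne1$ tend to $0$. The term with $w=1$ is asymptotic to a nonzero multiple of $(t_0-t)^i$, which has no limit.

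Suppose now that $\kappa_{\b_j}<\delta\rho_j$. Take $a=a_0$, and choose $\tau$ orthogonal to $\b_j$ and to no other $\b$. The stabilizer of $\tau$ is $\{1,r_j\}$, and $r_j\s^0\ne\s^0$, so the orbit does have $|W|$ points. For every $w$ we have $b(w\l^t)=O((t_0-t)^{-1})$, so the terms with $w\ne1$ again tend to $0$. The factor $\cos\pi(z-n_{\b_j})/(\sin\pi z\cos\pi z)$ has a pole at $z=-\kappa_{\b_j}$, by the definition of $\kappa_{\b_j}$. So the term with $w=1$ is unbounded.

\subsection*{Part (4)}
Join a point of $B_w$ to $\s$ by a segment, which leaves $B_w$ at a point $\s^0$. Suppose that the integral in (4) is finite. By convexity and Theorem \ref{thm:main}(3), as above, $ab$ has a finite limit at each point $\l^*=\s^0+i\tau$ along the segment translated by $i\tau$.

If $\s^0_\b=-\delta\trho_\b$ for some $\b$, this fails for regular $\tau$ and $a(\l)=e^{-\bP\sum\l_j}(\l_\b-\l^*_\b)^i$. Otherwise $\s^0_\b\in\{0,\pm\kappa_\b\}$ for some $\b$. By the hypothesis on the multiplicities, the factor of \eqref{eq:b} attached to $\b$ has a pole there. The limit then fails to exist for $a(\l)=e^{-\bP\sum\l_j}$ and $\tau$ orthogonal to $\b$ only. \qed

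\section{An example}\label{sec:example}

Let $\Sigma=\{\pm\b\}$ and $m_\b=2k>0$. Identify $H$ with $u=\b(H)$ and $\l$ with $\l_\b$. Then $\rho=k$, $\cA=\,]0,1[$, and $b$ is a multiple of $1/\sin\pi\l$. Take $a(\l)=e^{-\bP\l}$, at first with $\bP>0$. As in \cite[Section 7]{OP2}, the generating function of the Gegenbauer polynomials gives
\[
f(u)=2^{-k}\sinh\bP\,(\cosh u+\cosh\bP)^{-k-1}.
\]
Here $G_\l=F_\l+F_\l'/(\l-k)$. With $\l=\mu+k$ we therefore have $2E_{\pm1,\mu}=F_\l\pm(F_\l'-kF_\l)/\l$. Dividing the coefficients of the series by $\l$ amounts to integrating it over $[\bP,\infty[$ with respect to the parameter. We find
\[
f_{\pm1}(u)=\mp2^{-k-1}\,\frac{e^u+e^{\mp\bP}}{(\cosh u+\cosh\bP)^{k+1}} .
\]
By Theorem \ref{thm:main}(2) these formulas persist for all real $\bP$. Neither function is square integrable with respect to $\Delta(u)\,du$.

Theorem \ref{thm:main}(3) with $w=1$ now gives, for $0<\Re\l<1$ and $\bP\in\R$,
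\[
\int_{-\infty}^{\infty}\frac{(e^u+e^{-\bP})\,G_\l(-u)\,|\sinh u|^{2k}}{(\cosh u+\cosh\bP)^{k+1}}\,du
=\frac{2^{2-k}\,\Gamma(2k)}{\Gamma(k)\Gamma(k+1)}\;\frac{\pi e^{-\bP\l}}{\sin\pi\l}.
\]
The constant is found by taking $\bP=0$ and $\l=1/2$. In that case $G_{1/2}(u)=e^{u/2}\cosh(u/2)^{-2k}$, and the left-hand side is a beta integral. At $\bP=0$ the symmetric function $f$ vanishes identically, whereas $f_1$ still yields $a$. As $k\to0$ the identity becomes Euler's integral $\int_0^\infty x^{-\l}(x+e^{\bP})^{-1}dx=\pi e^{-\bP\l}/\sin\pi\l$.

\end{document}
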